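\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sz}{\mathbb{S}_0}
\newcommand{\I}{\mathbb{I}_d}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title[A short proof for the Beris--Edwards model]{A short proof of well-posedness for the Navier--Stokes/Q-tensor system with inhomogeneous boundary data}
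\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abels, Dolzmann and Liu on the local well-posedness of the Beris--Edwards model with inhomogeneous mixed Dirichlet and Neumann boundary conditions. The full nonlinear operator is Lipschitz continuous and, up to a term of lower order, strongly monotone on bounded subsets of $H^1\times H^2$. A pseudoparabolic regularization turns the system into an ordinary differential equation, and the monotonicity yields regularity in time, convergence and uniqueness. Neither linear parabolic theory nor compactness is used, and the hypotheses on the domain, the viscosity and the boundary data are weakened. A variant of the regularization also gives global weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Beris and Edwards \cite{BE}, a nematic liquid crystal in a bounded domain $\Omega\subset\R^d$, $d=2,3$, is described by a velocity $u$, a pressure $p$ and an order parameter $Q$ with values in the space $\Sz$ of symmetric, trace-free $d\times d$ matrices. In $\Omega_T=\Omega\times(0,T)$ these satisfy
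\begin{equation}\label{system}
\begin{aligned}
\p_tu+(u\cdot\nabla)u+\nabla p&=\dive\bigl(\nu(Q)D(u)+\Sigma(Q,H(Q))-\lambda\nabla Q\odot\nabla Q\bigr),\\
\dive u&=0,\\
\p_tQ+(u\cdot\nabla)Q-S(\nabla u,Q)&=\Gamma H(Q).
\end{aligned}
\end{equation}
Let $D=D(u)$ and $W=W(u)$ be the symmetric and the skew-symmetric part of $\nabla u$, and put $M=Q+\frac1d\I$. Then the tensors in \eqref{system} are
\begin{equation}\label{tensors}
\begin{aligned}
H(Q)&=\lambda\Delta Q+L(Q),\qquad L(Q)=-aQ+b\bigl(Q^2-\tfrac1d|Q|^2\I\bigr)-c|Q|^2Q,\\
\Sigma(Q,G)&=QG-GQ-\xi(MG+GM)+2\xi M\tr(QG),\\
S(\nabla u,Q)&=(\xi D+W)M+M(\xi D-W)-2\xi M\tr(Q\nabla u).
\end{aligned}
\end{equation}
Thus $\Sigma-\lambda\nabla Q\odot\nabla Q$ is the stress denoted by $\sigma+\tau$ in \cite{ADL14}. We prescribe
\begin{equation}\label{ic}
(u,Q)|_{t=0}=(u_0,Q_0)
\end{equation}
and, with data independent of time,
\begin{equation}\label{bc}
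u=0\ \text{ on }\p\Omega,\qquad Q=Q_D\ \text{ on }\Gamma_D,\qquad \p_nQ=Q_N\ \text{ on }\Gamma_N.
\end{equation}
Here $\p\Omega$ is the disjoint union of the closed sets $\Gamma_D$ and $\Gamma_N$, one of which may be empty.

The analysis of \eqref{system} began with the work of Paicu and Zarnescu \cite{PZ11,PZ12} in the whole space. For the problem \eqref{system}--\eqref{bc}, Abels, Dolzmann and Liu \cite{ADL14} proved short-time existence and uniqueness of solutions having one more time derivative than weak solutions. They linearize at the initial datum, invoke a regularity theorem for abstract linear parabolic equations, and obtain a contraction by estimating each nonlinear term and its time derivative in space--time norms. Guill\'en-Gonz\'alez and Rodr\'iguez-Bellido \cite{GR} also used regularity in time, in the case $\xi=0$. Liu and Wang \cite{LW} carried the scheme of \cite{ADL14} over to anisotropic elastic energies with Dirichlet data and added regularity in space; see also \cite{ADL16}. Hieber, Hussein and Wrona \cite{HHW} constructed strong solutions for all $\xi$ and homogeneous Neumann data by maximal regularity in $L^2\times H^1$, and this method was extended in \cite{BHR}. In the whole space and the half-space, Barbera, Georgiev, Murata and Shibata \cite{BGMS} combine a Yosida approximation of the linearized system with energy estimates and a contraction argument.

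Here we prove the well-posedness theorem of \cite{ADL14} without linearizing. The equations enter through a single stationary estimate, Proposition~\ref{monotone}, which says that the nonlinear operator is Lipschitz continuous and, up to a term of lower order, strongly monotone on bounded sets. We regularize the time derivative, solve the resulting ordinary differential equation, and apply the monotonicity three times. Comparing a regularized solution with its translate in time gives the a priori bound, comparing two regularized solutions gives convergence, and comparing two solutions gives uniqueness. No nonlinear term is differentiated in time. From the theory of partial differential equations we need only Sobolev's inequalities and the $H^2$-regularity of the Laplacian.

We assume throughout that $\p\Omega$ is of class $C^{1,1}$, that $\Gamma,\lambda>0$ and $a,b,c,\xi\in\R$, and that
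\[
\nu\colon\Sz\to(0,\infty)\quad\text{is locally Lipschitz continuous.}
\]
With the notation of Section~\ref{prelim}, let
\begin{equation}\label{TG}
\begin{aligned}
\T(u,Q)&=\nu(Q)D(u)+\Sigma(Q,H(Q))-\lambda\nabla Q\odot\nabla Q-u\otimes u,\\
\G(u,Q)&=S(\nabla u,Q)+\Gamma H(Q)-(u\cdot\nabla)Q.
\end{aligned}
\end{equation}
As in \cite{ADL14}, the pressure is removed by testing with divergence-free fields, so that \eqref{system} means
\begin{equation}\label{abstract}
\ddt(u,Q)=\E(u,Q):=\bigl(P_\sigma\dive\T(u,Q),\,\G(u,Q)\bigr)\quad\text{in }H^{-1}_\sigma\times L^2(\Omega;\Sz).
\end{equation}
The admissible initial data form the set
\[
Z=\bigl\{(u,Q)\in H^1_{0,\sigma}\times H^2(\Omega;\Sz):\ \text{\eqref{bc} holds and }\E(u,Q)\in L^2_\sigma\times H^1_{\Gamma_D}\bigr\}.
\]

\begin{theorem}[Local well-posedness with regularity in time]\label{main}
For every $(u_0,Q_0)\in Z$ there is a $T>0$ such that \eqref{system}--\eqref{bc} has a unique solution with
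\begin{align*}
u&\in H^2(0,T;H^{-1}_\sigma)\cap H^1(0,T;H^1_{0,\sigma}),\\
Q&\in H^2(0,T;L^2(\Omega;\Sz))\cap H^1(0,T;H^2(\Omega;\Sz)).
\end{align*}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 1.3]{ADL14}, where in addition $\p\Omega\in C^3$, $\nu$ is $C^2$ with positive upper and lower bounds, and $(Q_D,Q_N)\in H^{5/2}\times H^{3/2}$. We refer to the arXiv version of that paper. Its displayed formula for $\E$ has a misprint in the sign of the transport term; $\E$ is introduced there, as here, as the right-hand side of the system.
\end{remark}

The other result of \cite{ADL14} is the existence of global weak solutions. It is not needed for Theorem~\ref{main}, but we include it because a variant of the same regularization proves it without Galerkin bases. Define the free energy
\[
\F(Q)=\int_\Omega\Bigl(\frac\lambda2|\nabla Q|^2+f_B(Q)\Bigr)\dd x-\lambda\int_{\Gamma_N}Q_N:Q\dd S,
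\]
where $f_B(Q)=\frac a2|Q|^2-\frac b3\tr(Q^3)+\frac c4|Q|^4$ is the function on $\Sz$ with gradient $-L$.

\begin{theorem}[Global weak solutions]\label{weak}
Let $c>0$ and $0<c_0\le\nu\le c_1$. Let $Q_D\in H^{3/2}(\Gamma_D;\Sz)$, $Q_N\in H^{1/2}(\Gamma_N;\Sz)$, $u_0\in L^2_\sigma$, and $Q_0\in H^1(\Omega;\Sz)$ with $Q_0=Q_D$ on $\Gamma_D$. For every $T>0$ there is a pair
\[
(u,Q)\in BC_w([0,T];L^2_\sigma\times H^1(\Omega;\Sz))\cap L^2(0,T;H^1_{0,\sigma}\times H^2(\Omega;\Sz))
\]
which satisfies \eqref{bc} for almost all $t$ and has the following two properties. For all $v\in C^1([0,T];H^1_{0,\sigma}\cap W^{1,\infty})$ and $\Psi\in C^1([0,T];H^1(\Omega;\Sz))$ vanishing at $t=T$,
\begin{multline}\label{weakform}
\int_{\Omega_T}\bigl(-u\cdot\p_tv-Q:\p_t\Psi+\T(u,Q):\nabla v-\G(u,Q):\Psi\bigr)\dd(x,t)\\
=\int_\Omega\bigl(u_0\cdot v(0)+Q_0:\Psi(0)\bigr)\dd x.
\end{multline}
For all $t\in[0,T]$,
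\begin{equation}\label{energyineq}
\tfrac12\|u(t)\|_2^2+\F(Q(t))+\int_{\Omega_t}\bigl(\nu(Q)|D(u)|^2+\Gamma|H(Q)|^2\bigr)\dd(x,s)\le\tfrac12\|u_0\|_2^2+\F(Q_0).
\end{equation}
\end{theorem}

\begin{remark}
For $Q_N=0$, the case worked out in the proof in \cite{ADL14}, this is Theorem~1.2 of that paper. For $Q_N\ne0$ the boundary term in $\F$, which is absent there, cannot be omitted. Indeed, if $a=b=c=1$, $\Gamma_D=\emptyset$ and $(u_0,Q_0)=0$, then \eqref{energyineq} without this term forces $Q=0$. The condition $Q_0=Q_D$ on $\Gamma_D$ is necessary because $Q$ is weakly continuous in $H^1$.
\end{remark}

The individual tools used below are known. The spaces $\V$ and $\HH$, the pairing through $1-\lambda\Delta$ and the set $Z$ are those of \cite{ADL14}. The cancellation in Lemma~\ref{cancel} underlies all the work cited above, and splitting off $(\Delta-1)Q$ as the leading part of $H(Q)$ is also done in \cite{HHW,BHR}. Pseudoparabolic regularization goes back to Ting \cite{Ting}; see \cite{GGZ} for monotone operators and \cite{Osk} for the Navier--Stokes equations. Estimating a time derivative through translates is a standard device for nonlinear semigroups \cite{Kato,Brezis}, and local forms of monotonicity were used for fluid models in \cite{BS,Liu}. Our contribution is the observation that the fully coupled operator $\E$ has such a monotonicity property and that, with these tools, nothing else is required.

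\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $A:B=\tr(A^TB)$, $|A|^2=A:A$ and $(\nabla u)_{ij}=\p_ju_i$. Moreover, $(\dive A)_i=\sum_j\p_jA_{ij}$ and $(\nabla P\odot\nabla Q)_{ij}=\p_iP:\p_jQ$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $BC_w$ stands for bounded, weakly continuous functions. Gronwall's lemma is used in the following form: if $\varphi,\psi,\chi\ge0$, $K\ge 0$ and $\varphi'+\psi\le2K\varphi+\chi$, then
\begin{equation}\label{gronwall}
\varphi(t)+\int_0^t\psi\dd s\le e^{2Kt}\Bigl(\varphi(0)+\int_0^t\chi\dd s\Bigr).
\end{equation}

\subsection{Function spaces}
Let $L^2_\sigma$ and $H^1_{0,\sigma}$ be the closures in $L^2$ and $H^1$ of the smooth divergence-free fields with compact support in $\Omega$; see \cite[Chapter I]{Temam} for the usual equivalent descriptions. Let $H^{-1}_\sigma=(H^1_{0,\sigma})'$. For $A\in L^2(\Omega;\R^{d\times d})$, the functional $P_\sigma\dive A\in H^{-1}_\sigma$ is $w\mapsto-\int_\Omega A:\nabla w\dd x$. Integration by parts shows that $\|\nabla w\|_2^2=2\|D(w)\|_2^2$ for $w\in H^1_{0,\sigma}$. Put
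\begin{align*}
H^1_{\Gamma_D}&=\{P\in H^1(\Omega;\Sz):P=0\text{ on }\Gamma_D\},\\
\V_2&=\{P\in H^2(\Omega;\Sz)\cap H^1_{\Gamma_D}:\p_nP=0\text{ on }\Gamma_N\}.
\end{align*}
The sets $\Gamma_D$ and $\Gamma_N$ have positive distance. Therefore the Lax--Milgram lemma and the $H^2$-regularity for the Dirichlet and Neumann problems in $C^{1,1}$ domains \cite[Theorems 4.10 and 4.18]{McLean} show that
\begin{equation}\label{elliptic}
\Lambda:=1-\lambda\Delta\colon\V_2\to L^2(\Omega;\Sz)\quad\text{is an isomorphism.}
\end{equation}
We use the Hilbert spaces
\begin{alignat*}{2}
\HH&=L^2_\sigma\times H^1_{\Gamma_D},\qquad&\|(w,P)\|_\HH^2&=\|w\|_2^2+\|P\|_2^2+\lambda\|\nabla P\|_2^2,\\
\V&=H^1_{0,\sigma}\times\V_2,\qquad&\|(w,P)\|_\V^2&=\|D(w)\|_2^2+\|\Lambda P\|_2^2.
\end{alignat*}
Their norms are equivalent to those of $L^2\times H^1$ and $H^1\times H^2$, respectively. By \eqref{elliptic}, the pairing
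\begin{equation}\label{pairing}
\langle(f,g),(w,P)\rangle=\langle f,w\rangle_{H^{-1}_\sigma,H^1_{0,\sigma}}+\int_\Omega g:\Lambda P\dd x
\end{equation}
identifies $\V'$ with $H^{-1}_\sigma\times L^2(\Omega;\Sz)$. For $(f,g)\in\HH$ it equals the inner product of $\HH$, by Green's formula. In particular, only $0\in\HH$ is orthogonal to $\V$. Hence $\V$ is dense in $\HH$, and $\V\subset\HH\subset\V'$ is a Gelfand triple with the natural inclusions.

Since $d\le3$, we have $H^1\subset L^6$ and $W^{1,4}\subset L^\infty$. Together with H\"older's inequality $\|f\|_4\le\|f\|_2^{1/4}\|f\|_6^{3/4}$, this gives
\begin{equation}\label{interpolation}
\|w\|_4+\|\nabla P\|_4+\|P\|_\infty\le C\|z\|_\HH^{1/4}\|z\|_\V^{3/4}\qquad\text{for }z=(w,P)\in\V.
\end{equation}

\subsection{The cancellation}

\begin{lemma}\label{cancel}
Let $Q,G\in\Sz$ and let $A\in\R^{d\times d}$ be trace-free. Then $S(A,Q)\in\Sz$ and
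\[
S(A,Q):G+\Sigma(Q,G):A=0.
\]
\end{lemma}

\begin{proof}
Let $D$ and $W$ be the symmetric and skew-symmetric parts of $A$. We have $\tr M=1$, $\tr(MG)=\tr(QG)$ and $\tr(DM)=\tr(QA)=M:A$. The first two terms of $S(A,Q)$ are transposes of each other, and their traces add up to $2\xi\tr(QA)$. Hence $S(A,Q)\in\Sz$. By cyclicity of the trace,
\[
S(A,Q):G=\xi\tr\bigl(D(MG+GM)\bigr)+\tr\bigl(W(QG-GQ)\bigr)-2\xi\tr(QG)\,M:A.
\]
As $MG+GM$ is symmetric and $QG-GQ$ is skew-symmetric, the first two terms equal $\xi(MG+GM):A-(QG-GQ):A$. The sum is $-\Sigma(Q,G):A$.
\end{proof}

\section{Local monotonicity and proof of Theorem~\ref{main}}

In Section~\ref{sec:operator} we prove two inequalities for $\E$. In Section~\ref{sec:ode} we solve an arbitrary evolution equation whose right-hand side satisfies them, and in Section~\ref{sec:proof} we combine the two results.

\subsection{The nonlinear operator}\label{sec:operator}
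If $(u,Q)\in H^1_{0,\sigma}\times H^2(\Omega;\Sz)$, then $Q\in L^\infty$ and $u,\nabla Q\in L^4$. Hence $\T(u,Q)$ and $\G(u,Q)$ are square integrable. By Lemma~\ref{cancel} the latter has values in $\Sz$, so $\E(u,Q)\in\V'$.

\begin{prop}[Lipschitz continuity and monotonicity]\label{monotone}
For every $R>0$ there are $\alpha,K>0$ with the following property. If $y_1,y_2\in H^1_{0,\sigma}\times H^2(\Omega;\Sz)$ have norm at most $R$ and $z=y_1-y_2\in\V$, then
\begin{align}
\|\E(y_1)-\E(y_2)\|_{\V'}&\le K\|z\|_\V,\label{lip}\\
\langle\E(y_1)-\E(y_2),z\rangle&\le-\alpha\|z\|_\V^2+K\|z\|_\HH^2.\label{mon}
\end{align}
\end{prop}

\begin{proof}
Write $y_i=(u_i,Q_i)$ and $z=(w,P)$. Constants may depend on $R$. The values of $Q_1$ and $Q_2$ lie in a fixed compact subset of $\Sz$, on which $\nu$ and all polynomials are Lipschitz continuous and $\nu$ has a positive minimum $\nu_R$. In particular,
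\[
H(Q_1)-H(Q_2)=-\Lambda P+\ell,\qquad \ell=P+L(Q_1)-L(Q_2),\qquad|\ell|\le C|P|.
\]
Since $\Sigma(Q,G)$ is linear in $G$ and $S(A,Q)$ is linear in $A$,
\begin{equation}\label{split}
\begin{aligned}
\T(y_1)-\T(y_2)&=\nu(Q_1)D(w)-\Sigma(Q_1,\Lambda P)+r_1,\\
\G(y_1)-\G(y_2)&=S(\nabla w,Q_1)-\Gamma\Lambda P+r_2,
\end{aligned}
\end{equation}
with the remainders
\begin{align*}
r_1&=\bigl(\nu(Q_1)-\nu(Q_2)\bigr)D(u_2)+\Sigma(Q_1,H(Q_2))-\Sigma(Q_2,H(Q_2))+\Sigma(Q_1,\ell)\\
&\qquad-\lambda(\nabla P\odot\nabla Q_1+\nabla Q_2\odot\nabla P)-w\otimes u_1-u_2\otimes w,\\
r_2&=S(\nabla u_2,Q_1)-S(\nabla u_2,Q_2)+\Gamma\ell-(w\cdot\nabla)Q_1-(u_2\cdot\nabla)P.
\end{align*}
Almost everywhere in $\Omega$ we have
\[
|r_1|+|r_2|\le C\bigl(1+|\nabla u_2|+|H(Q_2)|\bigr)|P|+C\sum_{i=1}^2\bigl(|u_i|+|\nabla Q_i|\bigr)\bigl(|w|+|\nabla P|\bigr).
\]
The coefficient of $|P|$ is bounded in $L^2$, and that of $|w|+|\nabla P|$ is bounded in $L^4$. By \eqref{interpolation},
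\begin{equation}\label{remainder}
\|r_1\|_2+\|r_2\|_2\le C\|z\|_\HH^{1/4}\|z\|_\V^{3/4}.
\end{equation}
Thus both differences in \eqref{split} are bounded in $L^2$ by $C\|z\|_\V$, which is \eqref{lip}. Next, \eqref{pairing} and \eqref{split} give
\begin{align*}
\langle\E(y_1)-\E(y_2),z\rangle
&=-\int_\Omega\bigl(\nu(Q_1)|D(w)|^2+\Gamma|\Lambda P|^2\bigr)\dd x+\int_\Omega\bigl(r_2:\Lambda P-r_1:\nabla w\bigr)\dd x\\
&\qquad+\int_\Omega\bigl(\Sigma(Q_1,\Lambda P):\nabla w+S(\nabla w,Q_1):\Lambda P\bigr)\dd x.
\end{align*}
The last integrand vanishes by Lemma~\ref{cancel}. With $2\alpha=\min\{\nu_R,\Gamma\}$ and \eqref{remainder}, the right-hand side is at most
\[
-2\alpha\|z\|_\V^2+C\|z\|_\HH^{1/4}\|z\|_\V^{7/4}.
\]
Young's inequality yields \eqref{mon}.
\end{proof}

\subsection{The evolution equation}\label{sec:ode}
In this subsection $\V\subset\HH\subset\V'$ can be any Gelfand triple of real Hilbert spaces.

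\begin{prop}[Existence and uniqueness]\label{evolution}
Let $F\colon\V\to\V'$ satisfy $F(0)\in\HH$. Suppose that for every bounded subset of $\V$ there are $\alpha,K>0$ such that \eqref{lip} and \eqref{mon} hold on this set with $F$ in place of $\E$. Then for some $T>0$ the problem
\begin{equation}\label{cauchy}
y'=F(y),\qquad y(0)=0
\end{equation}
has a solution $y\in H^1(0,T;\V)\cap H^2(0,T;\V')$. For every $T'>0$ it has at most one solution in $H^1(0,T';\V)$.
\end{prop}

\begin{proof}
Take $\alpha$ and $K$ for the closed unit ball of $\V$, and fix $T>0$ so small that
\begin{equation}\label{time}
2Te^{2KT}\|F(0)\|_\HH^2\le\alpha.
\end{equation}

\step{Step 1: Regularization.}
For $\eps>0$, the inner product $(\cdot,\cdot)_\eps=(\cdot,\cdot)_\HH+\eps(\cdot,\cdot)_\V$ defines an equivalent norm $\|\cdot\|_\eps$ on $\V$. Consider
\begin{equation}\label{regularized}
(y_\eps',v)_\eps=\langle F(y_\eps),v\rangle\quad\text{for all }v\in\V,\qquad y_\eps(0)=0.
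\end{equation}
By the Riesz representation theorem and \eqref{lip}, this is an ordinary differential equation in $\V$ whose right-hand side is Lipschitz continuous on the unit ball. The Picard--Lindel\"of theorem gives a maximal solution $y_\eps\in C^1([0,T_\eps);\V)$ with values in the open unit ball. If $T_\eps<\infty$, then $\|y_\eps(t)\|_\V\to1$ as $t\to T_\eps$.

\step{Step 2: Comparison with a translate.}
Let $z=y_\eps(\cdot+h)-y_\eps$ with $h>0$. From \eqref{regularized}, \eqref{mon} and $\|z\|_\HH\le\|z\|_\eps$ we obtain
\[
\ddt\|z\|_\eps^2+2\alpha\|z\|_\V^2\le2K\|z\|_\eps^2\qquad\text{on }[0,T_\eps-h).
\]
Apply \eqref{gronwall}, divide by $h^2$ and let $h\to0$. Since $y_\eps$ is $C^1$, this gives
\[
2\alpha\int_0^t\|y_\eps'\|_\V^2\dd s\le e^{2Kt}\|y_\eps'(0)\|_\eps^2\qquad\text{for }t<T_\eps.
\]
The hypothesis $F(0)\in\HH$ bounds the right-hand side uniformly in $\eps$. Indeed, \eqref{regularized} at $t=0$ with $v=y_\eps'(0)$ reads
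\[
\|y_\eps'(0)\|_\eps^2=(F(0),y_\eps'(0))_\HH\le\|F(0)\|_\HH\|y_\eps'(0)\|_\eps,
\]
so $\|y_\eps'(0)\|_\eps\le\|F(0)\|_\HH$. By \eqref{time} and the Cauchy--Schwarz inequality,
\begin{equation}\label{apriori}
\int_0^t\|y_\eps'\|_\V^2\dd s\le\frac1{4T}\qquad\text{and}\qquad\|y_\eps(t)\|_\V\le\int_0^t\|y_\eps'\|_\V\dd s\le\frac12
\end{equation}
for $t<\min\{T,T_\eps\}$. Hence $T_\eps>T$, and \eqref{apriori} holds on $[0,T]$.

\step{Step 3: Comparison of two approximations.}
Now let $z=y_\eps-y_\delta$. By \eqref{regularized},
\[
(z',z)_\HH=\langle F(y_\eps)-F(y_\delta),z\rangle-(\eps y_\eps'-\delta y_\delta',z)_\V,
\]
and so, by \eqref{mon} and Young's inequality,
\[
\ddt\|z\|_\HH^2+\alpha\|z\|_\V^2\le2K\|z\|_\HH^2+\frac1\alpha\|\eps y_\eps'-\delta y_\delta'\|_\V^2.
\]
Since $z(0)=0$, \eqref{gronwall} and \eqref{apriori} give $\|z\|_{L^2(0,T;\V)}\le C(\eps+\delta)$. Thus, as $\eps\to0$, $y_\eps$ converges in $L^2(0,T;\V)$ to some $y$. By \eqref{apriori} it also converges weakly in $H^1(0,T;\V)$, so $y(0)=0$ and $\|y(t)\|_\V\le\frac12$. Moreover, $\eps y_\eps'\to0$ in $L^2(0,T;\V)$, and $F(y_\eps)\to F(y)$ in $L^2(0,T;\V')$ by \eqref{lip}. Passing to the limit in \eqref{regularized}, we see that $y$ solves \eqref{cauchy}.

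\step{Step 4: The second derivative.}
By \eqref{cauchy} and \eqref{lip}, for $0<h<T$,
\[
\|y'(\cdot+h)-y'\|_{L^2(0,T-h;\V')}\le K\|y(\cdot+h)-y\|_{L^2(0,T-h;\V)}\le Kh\|y'\|_{L^2(0,T;\V)}.
\]
The difference quotients of $y'$ are therefore bounded in $L^2$ with values in the Hilbert space $\V'$, which means that $y'\in H^1(0,T;\V')$.

\step{Step 5: Comparison of two solutions.}
Two solutions in $H^1(0,T';\V)\subset C([0,T'];\V)$ take their values in a common ball of $\V$. With the constant $K$ of that ball, their difference $z$ satisfies $\ddt\|z\|_\HH^2\le2K\|z\|_\HH^2$ by \eqref{mon}. Since $z(0)=0$, we conclude that $z=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}
Let $y_0=(u_0,Q_0)\in Z$ and define $F(y)=\E(y_0+y)$ for $y\in\V$. Then $F(0)\in\HH$ by the definition of $Z$, and Proposition~\ref{monotone} provides the other hypothesis of Proposition~\ref{evolution}. Recall that $y_0$ satisfies \eqref{bc} and that $\V'=H^{-1}_\sigma\times L^2(\Omega;\Sz)$. Hence $(u,Q)$ lies in the class of the theorem and satisfies \eqref{ic} and \eqref{bc} if and only if $y=(u,Q)-y_0$ lies in $H^1(0,T;\V)\cap H^2(0,T;\V')$ and $y(0)=0$. For such $y$, equation \eqref{abstract} is $y'=F(y)$. Existence and uniqueness now follow from Proposition~\ref{evolution}.\qed

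\begin{remark}
The argument of Step 5 also gives Lipschitz dependence on the initial data. If two solutions with the same boundary data are bounded by $R$ in $H^1\times H^2$, then their difference satisfies
\[
\|z(t)\|_\HH^2+2\alpha\int_0^t\|z\|_\V^2\dd s\le e^{2Kt}\|z(0)\|_\HH^2,
\]
with $\alpha$ and $K$ from Proposition~\ref{monotone}.
\end{remark}

\section{Global weak solutions and proof of Theorem~\ref{weak}}

We again regularize only the time derivative, this time in a way that preserves the energy law. We abbreviate $L^q(0,T;X)$ by $L^q(X)$.

\step{Step 1: Regularization.}
By the trace theorem there is a $\tilde Q\in H^2(\Omega;\Sz)$ with the boundary values $Q_D$ and $Q_N$. Since $\V$ is dense in $\HH$, there are $(u_0^n,Q_0^n)\in(0,\tilde Q)+\V$ converging to $(u_0,Q_0)$ in $L^2\times H^1$. The derivative $L'$ of $L$ satisfies
\[
L'(Q)P:P\le\bigl(|a|+2|b||Q|-c|Q|^2\bigr)|P|^2\le\kappa|P|^2,\qquad\kappa=|a|+b^2/c,
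\]
for $Q,P\in\Sz$. Choose positive numbers $\eps_n\to0$ with $2\kappa\eps_n\le1$ and
\[
\eps_n\bigl(\|\nabla u_0^n\|_2^2+\|H(Q_0^n)\|_2^2\bigr)\to0.
\]
In the affine space $(0,\tilde Q)+\V$ we solve
\begin{equation}\label{weakreg}
\ddt\bigl(u-\eps_nP_\sigma\dive\nabla u,\;Q-\eps_nH(Q)\bigr)=\E(u,Q),\qquad(u,Q)(0)=(u_0^n,Q_0^n).
\end{equation}
The left-hand side is $\mathcal M(Q)(\p_tu,\p_tQ)$, where
\[
\mathcal M(Q)(w,P)=\bigl(w-\eps_nP_\sigma\dive\nabla w,\;P-\eps_n\lambda\Delta P-\eps_nL'(Q)P\bigr).
\]
By the Lax--Milgram lemma in $H^1_{0,\sigma}\times H^1_{\Gamma_D}$ and \eqref{elliptic}, $\mathcal M(Q)\colon\V\to\V'$ is invertible, and the norm of its inverse is bounded in terms of $n$ and $\|Q\|_\infty$. As $\mathcal M(Q)$ is a polynomial in $Q\in L^\infty$, it follows from this and \eqref{lip} that $\mathcal M(Q)^{-1}\E(u,Q)$ is Lipschitz continuous on bounded sets. Hence \eqref{weakreg} has a $C^1$ solution $(u_n,Q_n)$, which exists as long as it stays bounded in $H^1\times H^2$.

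\step{Step 2: Energy identity.}
We test the first component of \eqref{weakreg} with $u_n$ and take the $L^2$ product of the second with $-H(Q_n)$. Since $\p_tQ_n=0$ on $\Gamma_D$, we have $-\int_\Omega\p_tQ_n:H(Q_n)\dd x=\ddt\F(Q_n)$. The terms with $\Sigma$ and $S$ cancel by Lemma~\ref{cancel}, and $\int_\Omega u_n\otimes u_n:\nabla u_n\dd x=0$. The term with $\nabla Q_n\odot\nabla Q_n$ cancels the transport term because
\[
\lambda\bigl(\dive(\nabla Q\odot\nabla Q)\bigr)_i=H(Q):\p_iQ+\p_i\bigl(\tfrac\lambda2|\nabla Q|^2+f_B(Q)\bigr)\qquad\text{for }Q\in H^2(\Omega;\Sz).
\]
We obtain
\begin{multline}\label{energyid}
\ddt\Bigl(\frac12\|u_n\|_2^2+\F(Q_n)+\frac{\eps_n}2\|\nabla u_n\|_2^2+\frac{\eps_n}2\|H(Q_n)\|_2^2\Bigr)\\
+\int_\Omega\bigl(\nu(Q_n)|D(u_n)|^2+\Gamma|H(Q_n)|^2\bigr)\dd x=0.
\end{multline}
At $t=0$ the expression in the first bracket converges to $\frac12\|u_0\|_2^2+\F(Q_0)$. Since $c>0$, the trace theorem gives $\|Q\|_{H^1}^2\le C(\F(Q)+C)$. Hence $Q_n$ is bounded in $H^1\subset L^6$ and $L(Q_n)$ is bounded in $L^2$, uniformly in $n$ and $t$. Applying \eqref{elliptic} to $Q_n-\tilde Q$, we get $\|Q_n\|_{H^2}\le C(1+\|H(Q_n)\|_2)$. Therefore the solutions are global, and
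\begin{equation}\label{bounds}
\begin{gathered}
(u_n,Q_n)\ \text{is bounded in }L^\infty(L^2\times H^1)\cap L^2(H^1\times H^2),\\
\eps_n\nabla u_n\to0\quad\text{and}\quad\eps_nH(Q_n)\to0\quad\text{in }C([0,T];L^2).
\end{gathered}
\end{equation}

\step{Step 3: Compactness.}
By \eqref{bounds}, $\T(u_n,Q_n)$ and $\G(u_n,Q_n)$ are bounded in $L^2(L^1)$. Fix $v\in C_c^\infty(\Omega;\R^d)$ with $\dive v=0$ and $\Psi\in C_c^\infty(\Omega;\Sz)$. By \eqref{weakreg}, the functions
\[
t\mapsto\int_\Omega(u_n\cdot v+Q_n:\Psi)\dd x+\eps_n\int_\Omega\bigl(\nabla u_n:\nabla v-H(Q_n):\Psi\bigr)\dd x
\]
are bounded in $H^1(0,T)$, and the second summand tends to zero uniformly. We apply the Arzel\`a--Ascoli theorem and a diagonal argument over countably many pairs $(v,\Psi)$ which are dense in $L^2_\sigma\times L^2(\Omega;\Sz)$. Along a subsequence,
\[
(u_n(t),Q_n(t))\rightharpoonup(u(t),Q(t))\quad\text{in }L^2\times H^1\text{ for every }t\in[0,T],
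\]
and the limit is weakly continuous. By \eqref{bounds} the convergence also holds weakly in $L^2(H^1\times H^2)$, so $(u,Q)$ satisfies \eqref{bc} for almost all $t$. By Rellich's theorem and dominated convergence, it is strong in $L^2(H^{-1}\times L^2)$. Now use \eqref{bounds} and the inequalities $\|w\|_2^2\le\|w\|_{H^{-1}}\|w\|_{H^1_0}$ and $\|P\|_{H^1}^2\le C\|P\|_2\|P\|_{H^2}$. They give $u_n\to u$ in $L^2(\Omega_T)$ and $Q_n\to Q$ in $L^2(H^1)$, hence in $L^q(H^1)$ for all $q<\infty$. We may also assume that $Q_n\to Q$ almost everywhere.

\step{Step 4: Passage to the limit.}
Since $Q_n\to Q$ in $L^6(\Omega_T)$, we have $H(Q_n)\rightharpoonup H(Q)$ in $L^2(\Omega_T)$. Polynomials of degree at most two in $Q_n$ converge in $L^2(L^3)$, and $\nu(Q_n)$ converges boundedly almost everywhere. Let $v,\Psi$ be as in the theorem, so that $\nabla v\in L^\infty(\Omega_T)$ and $\Psi\in L^\infty(L^6)$. Each term in $\T(u_n,Q_n):\nabla v$ and $\G(u_n,Q_n):\Psi$ is then a product of a weakly and a strongly convergent factor in $L^2(\Omega_T)$. For the transport term these factors are $u_n\otimes\Psi$ and $\nabla Q_n$. We test \eqref{weakreg} with $(v,\Psi)$ in the $L^2$ sense and integrate by parts in time. The terms with $\eps_n$ disappear in the limit by \eqref{bounds}, and \eqref{weakform} follows.

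Finally, $\F$ is weakly lower semicontinuous on $H^1$, because $H^1\subset L^4$ is compact, and $\nu(Q_n)^{1/2}D(u_n)\rightharpoonup\nu(Q)^{1/2}D(u)$ in $L^2(\Omega_T)$. Integrating \eqref{energyid} over $(0,t)$ and taking the lower limit gives \eqref{energyineq}.\qed

\end{document}
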